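# Every tree of manifolds is stably the boundary of a hyperbolic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed connected topological $n$-manifold. If $n$ is not divisible by 4, we show that the tree of manifolds $\mathcal X(M)$ is the Gromov boundary of a torsion-free hyperbolic group. If $n=4l$, we show the same for $\mathcal X(M\#(S^{2l}\times S^{2l}))$. Neither a PL structure nor a bordism condition is assumed. Some of these boundaries are not trees of PL manifolds, and some are not trees of manifolds of finite order in bordism.

## Introduction

It is largely unknown which compacta occur as Gromov boundaries of hyperbolic groups. A rich supply of explicit examples comes from the trees of manifolds of Jakobsche [J] and Stallings [St]. The tree $\mathcal X(M)$ is a limit of connected sums of copies of $M$, attached along a dense family of smaller and smaller disks.

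Fischer [F] found such spaces among boundaries of Coxeter groups, and Przytycki and Świątkowski [PS] realized 3-dimensional ones by hyperbolic groups. In arbitrary dimension, Świątkowski [Sw2, Theorems 1 and 5.1] proved that $\mathcal X(M)$ is the boundary of a hyperbolic group under two hypotheses: $M$ is PL, and $M$ is either non-orientable or of finite order in oriented bordism. The later work known to us produces further groups, or further properties of the groups, for spaces in this same class [LR], [KM], [DLMR], [Ma].

Our first result has neither hypothesis. Call a space *realizable* if it is homeomorphic to the Gromov boundary of a torsion-free hyperbolic group.

**Theorem 1.** *Let $M$ be any closed connected topological manifold of dimension $n\ge1$.*

1. *If $n$ is not divisible by 4, then $\mathcal X(M)$ is realizable.*
2. *If $n=4l$, then $\mathcal X(M\#(S^{2l}\times S^{2l}))$ is realizable.*

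Part (1) is a special case of the next theorem, which needs no stabilization.

**Theorem 2.** *Let $M$ be a closed connected topological manifold of positive dimension $n\ne4$. If $M$ is non-orientable, or is orientable with all rational Pontryagin numbers zero, then $\mathcal X(M)$ is realizable.*

Question 5.3 of [Sw2] asks about manifolds of infinite order in bordism, and a negative answer is expected there for $\mathbb CP^2$. One might guess that every realizable tree of orientable manifolds is the tree of some manifold that bounds. This is false.

**Theorem 3.**

1. *In each dimension $8j\ge16$ there is a realizable tree of manifolds $Z$ such that every closed manifold $N$ with $\mathcal X(N)\cong Z$ is orientable and has a non-zero rational Pontryagin number.*
2. *If $E$ is Freedman's $E_8$-manifold, the realizable space $\mathcal X(E\times S^1)$ is not a tree of PL manifolds.*

The groups come from a combination theorem, Main Theorem, stated in Section 2 and proved in Sections 3 and 4. It allows the singular points of a negatively curved pseudomanifold to be replaced by pieces with hyperbolic fundamental group, and it works in every codimension. In Section 5 we apply it repeatedly to remove the Kirby–Siebenmann class. We then cancel Pontryagin numbers by using normal maps to a complex hyperbolic manifold, which become stably trivial in the universal cover. Section 6 proves Theorem 3 and describes the cases we do not settle.

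Several ingredients are borrowed. The study of geodesic projections by cell-like maps is due to Davis and Januszkiewicz [DJ], and its use to recognize trees of manifolds follows [F] and [Sw2]. The branched cover in Section 3 comes from relative hyperbolization [DJW], [Be]. Proposition 3.3 is close to results of Belegradek [Be], Dahmani [Da] and Martin [Mar]. The handle argument in Section 5 is a special case of Kreck's stable classification [Kr]. That a passage to the limit can absorb surgery obstructions is an idea of Bryant, Ferry, Mio and Weinberger [BFMW].

## 1. Trees of manifolds and pinches

Manifolds are topological unless stated otherwise. Let $M$ be a closed connected $n$-manifold. If it is orientable, we fix an orientation and speak of the *oriented case*. Otherwise all references to orientations are to be ignored. For an inverse sequence $(X_i,\pi_i)$ we write $\pi_{ij}:X_j\to X_i$ for the composite maps.

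We need the following facts from [J], [St] and [Sw1]; see [Sw2, Section 1].

**Theorem 1.1.** *Let $(X_i,\pi_i)$ be an inverse sequence of closed connected $n$-manifolds with $X_1=M$. Suppose that there are collared disks $D_i\subset X_i$ such that:*

* *$\pi_i$ is one-to-one over $X_i\setminus\operatorname{int}D_i$, and $\pi_i^{-1}(D_i)$ is, with its orientation, $M$ minus the interior of a collared disk;*
* *$\pi_{ij}(D_j)\cap\partial D_i=\emptyset$ for $i<j$;*
* *for each $i$, the sets $\pi_{ij}(D_j)$, $j\ge i$, have dense union and diameters tending to $0$.*

*Then the limit is $\mathcal X(M)$. Moreover, $\mathcal X(M_1\#\cdots\#M_r)$ does not change if a summand is repeated.*

We also use *Brown's theorem* [Br]: if each bonding map of an inverse sequence of metric compacta is a uniform limit of maps from a given class, then the bonding maps can be replaced by maps from these classes without changing the homeomorphism type of the limit.

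Until further notice, $n\ge5$ and $M$ is not a homotopy sphere. A *cell* in a space is an open subset homeomorphic to $\mathbb R^n$, and a point is *regular* if it lies in a cell. The one-point compactification of $U$ is denoted $U^+$.

**Definition 1.2.** Let $f:Z'\to Z$ be a surjection of metric compacta, and let $P$ be the set of points with more than one preimage. We call $f$ a *pinch* if every $p\in P$ lies in a cell $U$ with $U\cap P=\{p\}$. The *summand* at $p$ is $E_p=f^{-1}(U)^+$.

The next lemma identifies summands. It also shows that $E_p$ does not depend on $U$.

**Lemma 1.3.** *Suppose that a neighbourhood of $f^{-1}(p)$ is embedded as an open subset of a compactum $E$, and that $E\setminus f^{-1}(p)$ is a cell. Then $f^{-1}(U)^+\cong E$ for every small cell $U\ni p$, by a homeomorphism that is the identity near $f^{-1}(p)$.*

**Proof.** The quotient $E/f^{-1}(p)$ is an $n$-sphere containing $U$. By the generalized Schoenflies theorem, the complement $C$ of $U$ in this sphere is cellular. Hence $f^{-1}(U)^+=E/C\cong E$. ∎

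A pinch is *collared* if each $f^{-1}(p)$ is the complement of the interior of a collared $n$-disk in $E_p$. Every pinch is a uniform limit of collared pinches with the same summands. Indeed, choose small disjoint cells about the points of $P$, with diameters tending to $0$, and compose $f$ with a map that radially collapses a round disk in each cell to its centre.

Let $\mathcal F$ be the class of connected sums of one or more copies of $M$. An *$M$-pinch* is an orientation-preserving pinch between closed connected $n$-manifolds, with $P$ finite and all summands in $\mathcal F$. Its source is the connected sum of its target and its summands. It follows that a composite of $M$-pinches is an $M$-pinch.

**Definition 1.4.** An *$M$-sum* is the limit $Z$ of an inverse sequence of $M$-pinches between manifolds $X_i\in\mathcal F$. The projections $q_i:Z\to X_i$ form a *presentation* of $Z$.

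**Lemma 1.5.** *Let $Z$ be an $M$-sum.*

1. *If $C$ is a compact set of regular points, then $q_i$ is one-to-one over a neighbourhood of $q_i(C)$ for all large $i$. In particular, $Z$ is not a sphere.*
2. *If $Z$ has no regular point, then $Z\cong\mathcal X(M)$.*

**Proof.** (1) Let $z$ lie in a cell $B$. Choose $i$ and an open set $O\ni q_i(z)$ with $q_i^{-1}(O)\subset B$. Suppose that $q_i$ is not one-to-one over $O$. Then some $\pi_{ij}$ has a summand $E\in\mathcal F$ at a point of $O$, and the collapse $Z\to X_j\to E$ factors through $B^+=S^n$.

This collapse is an isomorphism on $\check H^n$, with coefficients $\mathbb Z$ in the oriented case and $\mathbb Z/2$ otherwise. So $S^n\to E$ has degree $\pm1$, or odd degree, respectively. The first forces $E$, hence $M$, to be a homotopy sphere. The second is impossible, since the map lifts to the orientation cover. Thus $q_i$ is one-to-one over $O$, and compactness gives (1).

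(2) By Brown's theorem we may assume that the bonding maps are collared. Collapsing punctured copies of $M$ one at a time, we may further assume that $X_1=M$ and that each $\pi_i$ has a single pinch point $p_i$, with summand $M$. The countable set $\{\pi_{ij}(p_j):j\ge i\}$ is dense in $X_i$, since otherwise $Z$ has a regular point.

Choose successively collared disks $D_i$ about $p_i$ whose boundaries miss this set. Take $D_i$ so small that it and its images in the earlier $X_h$ have diameter less than $1/i$, and that these images miss $\partial D_h$. Theorem 1.1 applies. ∎

By (1), a presentation orients the regular points of $Z$. All positively oriented cells then determine the same generator of $\check H^n(Z)\cong\mathbb Z$.

**Proposition 1.6.**

1. *Let $f:Z'\to Z$ be a pinch whose target and summands are $M$-sums, the orientations of $Z$ and $E_p$ agreeing on $U\setminus\{p\}$. Then $Z'$ is an $M$-sum. Its orientation agrees with that of $Z$ over $Z\setminus\overline P$, and with that of $E_p$ near $f^{-1}(p)$.*
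2. *The limit of an inverse sequence of such pinches is an $M$-sum.*

**Proof.** We may assume that the pinches are collared, using Brown's theorem for (2).

(1) Write $P=\{p_1,p_2,\dots\}$ and $A_s=f^{-1}(p_s)$. Take presentations $q_i:Z\to X_i$ and $q_i^s:E_{p_s}\to X_i^s$. By Lemma 1.5 there is $i_s\ge s$ such that, for $i\ge i_s$, the map $q_i$ is one-to-one over a neighbourhood of $q_i(p_s)$, and $q_i^s$ is one-to-one over a neighbourhood of the image of $\overline{E_{p_s}\setminus A_s}$.

Define a quotient $X_i'$ of $Z'$ as follows. Identify $z$ and $z'$ if $q_if(z)=q_if(z')$ and, in case both lie in some $A_s$ with $i_s\le i$, also $q_i^s(z)=q_i^s(z')$. Near the image of each of these finitely many $A_s$, the space $X_i'$ coincides with $X_i^s$. Elsewhere it coincides with $X_i$. By Lemma 1.3, $X_i'\to X_i$ is an $M$-pinch.

The map $X_{i+1}'\to X_i'$ coincides with $X_{i+1}^s\to X_i^s$ near those images, and with $X_{i+1}'\to X_{i+1}\to X_i$ elsewhere. So it too is an $M$-pinch. The maps $Z'\to X_i'$ separate points, and hence form a presentation.

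(2) For a sequence $Z_1\leftarrow Z_2\leftarrow\cdots$, this construction gives presentations $Z_j\to X_{j,i}$ and $M$-pinches $X_{j+1,i}\to X_{j,i}$, with all squares commuting. The diagonal sequence $X_{i,i}$ presents the limit. ∎

## 2. $M$-blocks and Main Theorem

**Definition 2.1.** A *block* is a map $a:\Sigma\to Q$, where $\Sigma$ is a closed $n$-manifold, possibly empty or disconnected, and $Q$ is a finite connected polyhedron with torsion-free hyperbolic fundamental group $G$. Let $\widetilde\Sigma$ be the pullback of the universal cover $\widetilde Q$. The *total boundary* of the block is the metrizable compactum
$$Z=\widetilde\Sigma\cup\partial G.$$
Here $\widetilde\Sigma$ is open, and a sequence converges to $\xi\in\partial G$ exactly when its image in $\widetilde Q\cup\partial G$ does.

The block is an *$M$-block* if $Z$ is an $M$-sum and $\Sigma$ carries an orientation that lifts to the orientation of $Z$.

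For example, $M\to\{\text{point}\}$ is an $M$-block. The total boundary is unchanged if $a$ is homotoped, or composed with a map inducing an isomorphism on $\pi_1$.

Let $n=m+k$ with $m,k\ge0$. We glue blocks using the following data.

* A finite connected piecewise hyperbolic, locally CAT($-1$) complex $K$, with a non-empty set of *marked* vertices. The link $N_v$ of each marked vertex $v$ is a non-empty closed PL $m$-manifold, not necessarily connected. The link of every other point is a PL $m$-sphere.
* For each marked $v$, an $M$-block $a_v:\Sigma_v\to Q_v$ and a topological open embedding $N_v\times\mathbb R^k\subset\Sigma_v$.

After passing to a mapping cylinder and homotoping, we assume that $N_v$ is a subpolyhedron of $Q_v$ and that $a_v$ is the projection on $N_v\times D^k$. Fix $\epsilon>0$ such that the $3\epsilon$-balls about the marked vertices are disjoint cone neighbourhoods. Let $V$ be $K$ minus the open $\epsilon$-balls about these vertices, so that $\partial V=\bigsqcup N_v$. Put
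$$Q'=V\cup\bigsqcup_vQ_v,\qquad \Sigma'=(V\times S^{k-1})\cup\bigsqcup_v\big(\Sigma_v\setminus(N_v\times\operatorname{int}D^k)\big).$$
The maps $a_v$ and the projection to $V$ define a map $\Sigma'\to Q'$. When $k=0$, the set $S^{k-1}$ is empty and $\operatorname{int}D^k$ is a point.

The *trace*
$$T=\Big(\bigsqcup_v\Sigma_v\Big)\times[0,1]\ \cup\ V\times D^k$$
is a bordism from $\bigsqcup\Sigma_v$ to $\Sigma'$. In the oriented case we require that the product orientations extend over $T$. This orients $\Sigma'$.

**Main Theorem.** *The map $\Sigma'\to Q'$ is an $M$-block, possibly after reversing the orientation of the whole of $\Sigma'$.*

If $k=0$, each $Q_v$ is a point and $N_v=\Sigma_v=M$, then the total boundary is $\partial\pi_1K$. This is the situation used to prove Theorem 1 of [Sw2].

## 3. Proof of Main Theorem

Let $G=\pi_1Q'$, and let $Y$ be the universal cover of $Q'$. Collapsing each $Q_v$ to a point gives a map $Q'\to K$. We take it to stretch the radial interval $[\epsilon,2\epsilon]$ onto $[0,2\epsilon]$, and to be the identity outside the $2\epsilon$-balls.

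Let $\rho:Y\to X$ collapse each component of the preimage of each $Q_v$ to a point. Let $\Lambda\subset X$ be the set of these points, and put $Y_v=\rho^{-1}(v)$ for $v\in\Lambda$. We write $N_v$, $Q_v$, $\Sigma_v$ for the data at the marked vertex below $v$.

The space $X$ is a simply connected piecewise hyperbolic complex with finitely many shapes. It need not be locally finite. Write $L_x$ for the link of $x\in X$. For $v\in\Lambda$, the link $L_v$ is the preimage of $N_v$ in $Y_v$. It covers $N_v$, so it is CAT(1). Hence $X$ is a complete CAT($-1$) space [BH, II.5.4]. Near a point $x$ we use cone coordinates $(u,t)$, with $u\in L_x$ and $t$ the distance to $x$.

Fix $o\in\Lambda$ and put $|x|=d(o,x)$. Let $B_R$ and $S_R$ be the closed ball and the sphere of radius $R>0$ about $o$. Open balls are denoted $B^\bullet$. Put
$$B_R^*=B_R\setminus\{v\in\Lambda:|v|<R\},\qquad C_s(x)=\{y\in S_s:x\in[o,y]\}.$$
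For $x\ne o$, let $w_x\in L_x$ be the direction of $[x,o]$. The *shadow* $L_x\setminus B_\pi^\bullet(w_x)$ consists of the directions in which $[o,x]$ can be prolonged.

Recall that a compactum is *cell-like* if it has the shape of a point, and that a *cell-like map* is a proper surjection with cell-like fibres. We quote three results.

**(A)** In a CAT(1) piecewise spherical closed PL $m$-manifold, open balls of radius at most $\pi$ are homeomorphic to $\mathbb R^m$. If the manifold is a PL sphere, the complement of an open $\pi$-ball is cell-like [Sw2, Appendix, Lemma A].

**(B)** For a cell-like map between finite-dimensional compacta, the source is cell-like if and only if the target is [Sw2, Appendix, Lemma 1].

**(C)** A cell-like map between $n$-manifolds, $n\ge5$, can be approximated by homeomorphisms to within any positive continuous error function [Si].

The covering $L_v\to N_v$ is a homeomorphism on open balls of radius at most $\pi$, because local geodesics of length less than $\pi$ in $N_v$ are determined by their endpoints. So the first assertion of (A) holds in every $L_x$.

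The next two lemmas adapt Lemmas B and C of the appendix of [Sw2], whose arguments originate with Davis and Januszkiewicz.

**Lemma 3.1.** *$B_R^*$ is an $(m+1)$-manifold with boundary $S_R$.*

**Proof.** Only points $x\in S_R$ need attention. In a small cone neighbourhood of $x$, of radius $\eta$, put $\tau(u)=\max\{t\le\eta:(u,t)\in B_R\}$. By the first variation formula and comparison, $\tau(u)>0$ exactly when $u\in B_{\pi/2}^\bullet(w_x)$. Convexity of the distance from $o$ shows that $\tau$ is continuous.

Thus $B_R\cap B_\eta(x)$ is the one-point compactification of $B_{\pi/2}^\bullet(w_x)\times(0,1]$, with $x$ as the added point. By (A), it is an $(m+1)$-disk with $x$ on its boundary. ∎

**Lemma 3.2.** *Let $0<|x|\le s$. Suppose that $C_s(x)$ is compact, and that no $v\in\Lambda$ with $|v|<s$ satisfies $x\in[o,v]$. Then $C_s(x)$ is cell-like.*

**Proof.** Geodesics from $o$ through $x$ can be prolonged to $S_s$, since the shadows they meet are non-empty by (A). Suppose that $C_s(x)$ is not cell-like, so that it has more than one point. Let $y_1$ be the last point common to all geodesics from $o$ to $C_s(x)$.

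The shadow at $y_1$ has more than one point and is cell-like. It is homeomorphic to $C_{s'}(y_1)$ for $s'$ slightly larger than $|y_1|$. By (B), some fibre $C_s(x_1)$ of the surjection $C_s(x)\to C_{s'}(y_1)$ is not cell-like.

Repeating this, we get a geodesic of length at most $s$ with infinitely many points $y_i$ whose shadows are not single points. But a geodesic segment is a finite union of segments each lying in one simplex of a subdivision [BH, I.7.29]. At an interior point of such a segment the link is a spherical suspension with the two tangent directions as poles, so the shadow is one point. This is a contradiction. ∎

We prove the following proposition in Section 4.

**Proposition 3.3.**

1. *$G$ is torsion-free and hyperbolic. Each $Y_v$ is a universal cover of $Q_v$ and is quasi-isometrically embedded in $Y$. Thus $\overline Y_v=Y_v\cup\partial Y_v$ embeds in $\overline Y=Y\cup\partial Y$.*
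2. *$\rho$ extends to a surjection of sets $\overline Y\to X\cup\partial X$. Its fibre over $v\in\Lambda$ is $\overline Y_v$, and its other fibres are points.*
3. *Let $\sigma_R:\overline Y\to B_R$ be $\rho$ followed by the geodesic retraction. Sending $B_R\setminus B_R^*$ to infinity turns $\sigma_R$ into a continuous map $\overline Y\to(B_R^*)^+$.*
4. *The diameter of $\sigma_R^{-1}(x)$ in $\overline Y$ tends to $0$ as $x$ leaves every compact subset of $S_R$.*
5. *Let $z_i\in\overline Y\setminus\overline Y_v$, and let $u_i\in L_v\subset Y_v$ be the direction of $[v,\rho z_i]$. For $\xi\in\partial Y_v$, we have $z_i\to\xi$ if and only if $u_i\to\xi$.*

Let $Z$ and $Z_v$ be the total boundaries of $\Sigma'\to Q'$ and $\Sigma_v\to Q_v$. Through the map $Z\to\overline Y$ we regard $\rho$ and $\sigma_R$ as defined on $Z$. This map is continuous and is one-to-one over $\partial Y$, so (3)–(5) hold in $Z$ as well.

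The part of $Z$ over $X\setminus\Lambda$ is $(X\setminus\Lambda)\times S^{k-1}$, and we denote its second coordinate by $\theta$. The fibre over $v\in\Lambda$ is
$$F_v=Z_v\setminus(L_v\times\operatorname{int}D^k).$$

Let $Z_R$ be the quotient of $Z$ in which $\sigma_R^{-1}(x)$ is collapsed to a point for each $x\in S_R$. These sets are non-empty. This is clear for $k>0$. For $k=0$ it holds because all shadows are non-empty by (A), so that geodesics extend to rays. By (3) and (4) the equivalence relation is closed, so $Z_R$ is a metrizable compactum. By (2) the quotient maps separate points, and therefore
$$Z=\varprojlim Z_R.$$

By (3), the part $Z_R^*$ of $Z_R$ over $B_R^*$ is open, and the proper map $z\mapsto(\sigma_Rz,(R-|\sigma_Rz|)\theta)$ identifies it as
$$Z_R^*=\{(x,w)\in B_R^*\times\mathbb R^k:|x|+|w|=R\}.\tag{3.1}$$
This is an $n$-manifold, since $S_R$ has a collar in $B_R^*$ by Lemma 3.1.

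Orient $Z_R^*$ as the boundary of $\{|x|+|w|\le R\}$, using the orientation of $V\times D^k\subset T$. Together with the part of $\widetilde\Sigma'$ over $B_R^\bullet$, it forms an oriented manifold $\Omega_R$ that is open in $Z_R$.

**Lemma 3.4.** *Let $v\in\Lambda$ and $|v|<R\le|v|+\epsilon$. The part $W$ of $Z_R$ over $B_{2\epsilon}^\bullet(v)$ is open, and there is an orientation-preserving open embedding $j:W\to Z_v$.*

*If $v=o$, then $j$ is a homeomorphism $Z_R\to Z_o$. If $v\ne o$, then $j$ maps the part of $Z_R$ over $\{x:v\in[o,x]\}$ onto the complement of the cell $B_\pi^\bullet(w_v)\times\operatorname{int}D^k$.*

**Proof.** For $u\in L_v$ put $\tau(u)=\max\{t\le2\epsilon:(u,t)\in B_R\}$. This function is positive, and it is continuous by convexity. It equals $R-|v|$ on the shadow, or everywhere if $v=o$.

Let $j$ be the identity on $F_v$. Send a point over $(u,t)$, $t>0$, to
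$$\big(u,\ (1-t/\tau(u))\,\theta\big)\in L_v\times\operatorname{int}D^k.$$
Over $S_R$ we have $t=\tau(u)$, so this is well defined. It is a bijection onto the complement of the compact set $\tau^{-1}(2\epsilon)\times\{0\}$.

Away from $\partial Y_v$, all the assertions follow from this formula and (3.1). Orientations are preserved because $j$ just flattens the outer boundary of a region of the lifted trace, along the coordinate $t$, onto $\widetilde\Sigma_v\times\{1\}$.

Let $\xi\in\partial Y_v$, and suppose $v\ne o$. By (5), points of $Z$ near $\xi$ lie in $F_v$ or have direction in the shadow at $v$. Their images in $Z_R$ lie in $W$, so $W$ is open. If $v=o$, then $W=Z_R$.

Finally, let $z\in Z$ represent a point of $W$ over $(u,t)$, $t>0$. The geodesic from $(u,t)$ to $\rho z$ misses $v$, so the direction of $\rho z$ is within $\pi$ of $u$. By (5), points of $W$ over $(u_i,t_i)$ converge to $\xi$ exactly when $u_i\to\xi$. This is also the condition for their images under $j$ to converge to $\xi$. ∎

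The set $\{|v|:v\in\Lambda\}$ meets each bounded interval in a finite set. Indeed, each $|v|$ is a sum of lengths of local geodesics of $K$ between marked vertices, and only finitely many of these have length below a given bound. So we can choose radii $\epsilon=R_0<R_1<\cdots\to\infty$, with gaps at most $\epsilon$, which include all positive values of $|v|$.

We show by induction that each $Z_{R_i}$ is an $M$-sum whose orientation agrees with that of $\Omega_{R_i}$. For $i=0$ this is Lemma 3.4. Let $R<R'$ be consecutive radii, and let $f:Z_{R'}\to Z_R$ be the bonding map. Put $P=\Lambda\cap S_R$ and $O=Z_R^*\setminus P$. Then $f^{-1}(O)\subset Z_{R'}^*$ is a manifold.

The map $f$ is one-to-one over $Z_R\setminus S_R$. For $x\in S_R\setminus P$, the coordinate $w$ of (3.1) maps $f^{-1}(x)$ onto the disk of radius $R'-R$ in $\mathbb R^k$, with fibres $C_{R'-|w|}(x)$. By Lemma 3.2 and (B), $f^{-1}(x)$ is cell-like. So $f$ is cell-like over $O$. It has degree one, being induced by the geodesic retraction.

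Use (C) to approximate $f$ over $O$ by a homeomorphism, with an error that tends to $0$ near the complement of $f^{-1}(O)$. Extend this homeomorphism by $f$. We obtain a pinch $f'$, arbitrarily close to $f$, with the same fibres over $P$ and no other non-trivial fibres. By Lemma 3.4, applied with radius $R'$, and Lemma 1.3, its summand at $v\in P$ is the $M$-sum $Z_v$, correctly oriented. Proposition 1.6(1) completes the induction. Brown's theorem and Proposition 1.6(2) now show that $Z$ is an $M$-sum.

It remains to compare orientations. Any two relatively compact cells of $\widetilde\Sigma'$ lie over some $B_{R_i}^\bullet$. With the orientation of $\widetilde\Sigma'$, they determine the same class in $\check H^n(Z_{R_i})$, hence in $\check H^n(Z)$. So the orientations of $\widetilde\Sigma'$ and $Z$ agree everywhere or nowhere. This proves Main Theorem. ∎

## 4. Proof of Proposition 3.3

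Give $Q'$ the length metric obtained by gluing $V$ to piecewise Euclidean metrics on the $Q_v$, along locally bi-Lipschitz maps. The lifted metric on $Y$ is proper, and $\rho$ is Lipschitz. Let $d_v$ be the intrinsic metric of $Y_v$. The letter $C$ denotes constants depending only on the gluing data.

For $v\in\Lambda$, define $\pi_v:Y\to Y_v$ to be the identity on $Y_v$ and to send any other point $y$ to the direction of $[v,\rho y]$, a point of $L_v\subset Y_v$. This map has two properties.

**(P1)** Its local Lipschitz constant at $y$ is at most $Ce^{-d(v,\rho y)}$. Near $Y_v$ it is a collar projection, and elsewhere this is CAT($-1$) comparison of angles.

**(P2)** If $v\notin[\rho y,\rho y']$, then $d_v(\pi_vy,\pi_vy')\le C$, because the angle at $v$ is less than $\pi$.

By (P1), $Y_v$ is a Lipschitz retract of $Y$. So it is simply connected and quasi-isometrically embedded. Point stabilizers for the action of $G$ on $X$ are therefore trivial or isomorphic to some $\pi_1Q_v$. A finite subgroup fixes a point of $X$, so $G$ is torsion-free.

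*Standard paths.* A *standard path* from $y$ to $y'$ follows the unique lift of $\gamma=[\rho y,\rho y']$ outside $\Lambda$. At each $v\in\gamma\cap\Lambda$ it follows a $d_v$-geodesic from $\pi_vy$ to $\pi_vy'$, which we call an *insertion*. We parametrize standard paths by length. Their subpaths are standard.

The part outside the insertions has length at most $C(\operatorname{length}\gamma+1)$. Indeed, each passage through a $2\epsilon$-ball about a point of $\Lambda$ contributes a bounded amount: the radial coordinate is convex, and on either side of a possible insertion the angular coordinate travels at most $\pi$.

The points of $\gamma\cap\Lambda$ are $6\epsilon$-separated. Nearest point projection to $\gamma$ therefore gives $\sum_{v\in\gamma\cap\Lambda}e^{-d(v,x)}\le C$ for every $x\in X$. Integrating (P1) along a geodesic of $Y$ from $y$ to $y'$, we get
$$\sum_{v\in\gamma\cap\Lambda}d_v(\pi_vy,\pi_vy')\le C\,d(y,y').$$
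So standard paths are uniform quasi-geodesics.

*Hyperbolicity.* Consider a triangle of standard paths $c,c',c''$. Choose $\delta$ larger than the constant in (P2) and such that geodesic triangles in all $Y_v$ are $\delta$-slim. Call an insertion *long* if its length exceeds $2\delta$.

A long insertion of $c$ in $Y_v$ is a side of a geodesic triangle whose vertices are the images under $\pi_v$ of the three given vertices. By (P2), each of the other two sides either can be taken to be an insertion of $c'$ or $c''$, or has length at most $\delta$. At least one of them is an insertion. Hence the long insertion lies within $2\delta$ of $c'\cup c''$.

Since $X$ is CAT($-1$), all of $\rho c$ except a segment of bounded length lies within $\epsilon$ of $\rho c'\cup\rho c''$. A sufficiently long subpath of $c$ that meets no long insertion has a long projection. So it contains a point $z$ such that $\rho z$ is within $\epsilon$ of $\rho c'\cup\rho c''$ and at least $3\epsilon$ from $\Lambda$. Lifting a short segment shows that $z$ is within $C$ of $c'\cup c''$.

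Every point of $c$ is thus boundedly close to an endpoint, to a long insertion, or to such a point $z$. So triangles of standard paths are uniformly slim. A geodesic space in which all pairs of points are joined by uniform quasi-geodesics forming uniformly slim triangles is hyperbolic; see [Bow, Proposition 3.1]. This proves (1).

*The extension of $\rho$.* Fix $y_0\in Y_o$. Extend each standard path from $y_0$ to $[0,\infty)$ by a constant. Let $\mathcal R$ be the closure of the set of these maps under locally uniform convergence. It is compact and consists of uniform quasi-geodesic segments and rays. The endpoint map $\mathcal R\to\overline Y$ is continuous, hence onto. For $c\in\mathcal R$, the path $\rho c$ runs monotonically along a geodesic from $o$.

Let $c$ be a ray. If $\rho c$ is bounded, it converges to a point $v$. This point lies in $\Lambda$, as $c$ is unbounded, and $c$ ends in $\partial Y_v$. Conversely, if $c$ ends in some $\partial Y_v$, then $\rho c$ is bounded. The sets $\partial Y_v$ are disjoint, since $\pi_v$ is Lipschitz and is constant on every $Y_w$ with $w\ne v$.

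For $z\in\overline Y$, define $\rho z$ to be the endpoint of $\rho c$, where $c\in\mathcal R$ ends at $z$. Quasi-geodesic rays with the same endpoint are at finite Hausdorff distance, so this depends neither on $c$ nor on $o$ and $y_0$.

Two rays of $\mathcal R$ over the same ray of $X$ share an unbounded set of points, so they have the same endpoint. Every ray of $X$ from $o$ is covered by a limit of standard paths over its initial segments. This proves (2).

*The remaining assertions.* For $x\notin\Lambda$ put $\hat x=\rho^{-1}(x)$, and for $v\in\Lambda\setminus\{o\}$ put $\hat v=\pi_v(y_0)$. If $c\in\mathcal R$ ends at $z$ and $x\in[o,\rho z]$, $x\neq o$, then $c$ passes through $\hat x$. It does so by a time bounded in terms of $d(y_0,\hat x)$.

Consequently, any two points of $\sigma_R^{-1}(x)$, $x\in S_R$, have Gromov product at least $d(y_0,\hat x)-C$. This tends to infinity as $x$ leaves compact subsets of $S_R$, which proves (4).

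To prove (3), first note that $x\mapsto\hat x$ is bounded on compact subsets of $B_R^*$. The reason is that points of $B_R$ near $v\in\Lambda\cap S_R$ have direction within $\pi/2$ of $w_v$. By compactness of $\mathcal R$, it suffices to consider $c_i\to c$ in $\mathcal R$, with endpoints $z_i\to z$. Put $x_i=\sigma_Rz_i$ and $x=\sigma_Rz$. There are three cases.

* If $x\in B_R^*\setminus S_R$, then $z\in Y$, and $x_i\to x$ by continuity of $\rho$ on $Y$.
* If $x\in S_R$, choose $t$ with $\rho c(t)=x$. Then $\rho c_i(t)\to x$ and $d(x_i,\rho c_i(t))\le\big|R-|\rho c_i(t)|\big|$, so $x_i\to x$.
* If $x\notin B_R^*$, suppose that a subsequence of $(x_i)$ converges to $x'\in B_R^*$. The corresponding $c_i$ pass through $\hat x_i$ at bounded times. So $x'\in[o,x]$, and $|x'|<R$. But then $z_i=\hat x_i\to\hat x'$ along the subsequence, giving $x=x'$, a contradiction.

This proves (3).

For (5), take $o=v$. A path of $\mathcal R$ ending at $z_i$ passes through $u_i$. So, along any subsequence on which $u_i$ leaves every bounded set, $z_i$ and $u_i$ have the same limits. On a subsequence on which $u_i$ is bounded, we may assume that either $z_i$ is bounded in $Y$, or $\sigma_\epsilon z_i$ stays in a compact subset of $S_\epsilon$. By (3), such a subsequence cannot converge to a point of $\partial Y_v$. This proves (5). ∎

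## 5. Applications of Main Theorem

### *Closing up a block and the proof of Theorem 2*

We use the relative form of Charney–Davis strict hyperbolization; see [CD, Theorem 7.6] and [Be, Sections 2 and 4, especially Remark 4.2].

**Theorem 5.1.** *Let $V_0$ be a compact PL manifold whose boundary is partitioned into non-empty unions of components $N_1,\dots,N_r$. There are a compact PL manifold $V$ with the same boundary and a map $V\to V_0$ that is the identity on the boundary, such that $V\cup\bigcup_i\operatorname{Cone}(N_i)$ is a piecewise hyperbolic, locally CAT($-1$) complex. The cone points are vertices with links $N_i$, and all other links are PL spheres. An orientation of $V_0$ induces one of $V$ with the same boundary orientation.*

We also use topological transversality and the following facts from [KS] and [FQ]. The Kirby–Siebenmann class $\operatorname{ks}\in H^4(\,\cdot\,;\mathbb Z/2)$ is the obstruction to a PL reduction of the stable tangent bundle. A closed manifold with $\operatorname{ks}=0$ has a PL structure if its dimension is not 4. In dimension 4, each component becomes smoothable after connected sum with enough copies of $S^2\times S^2$. Finally, rational Pontryagin numbers detect oriented PL bordism modulo torsion [Wi].

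Call an $M$-block $\Sigma\to Q$ *balanced* if all rational Pontryagin numbers of $\Sigma$ vanish. If $M$ is non-orientable, every $M$-block counts as balanced. The trace shows that gluing balanced blocks gives a balanced block.

**Proposition 5.2.** *If a balanced $M$-block exists, then $\mathcal X(M)$ is realizable.*

Let $\mathcal B$ be a $K(\mathbb Z/2,4)$ with finite skeleta $\mathcal B^k$ and fundamental class $\kappa$. Say that $\Sigma$ has *height at most $k$* if $\operatorname{ks}(\Sigma)=\phi^*\kappa$ for some map $\phi:\Sigma\to\mathcal B^k$. Every closed $n$-manifold has height at most $n$, and height at most 3 means that $\operatorname{ks}(\Sigma)=0$.

**Lemma 5.3.** *Let $4\le k\le n$. If there is a balanced $M$-block $\Sigma\to Q$ with $\Sigma$ of height at most $k$, then there is one of height at most $k-1$.*

**Proof.** *Step 1: cancelling homology classes.* The group $H_k(\mathcal B;\mathbb Z)$ is finite, so some integer $t\ge2$ kills it. In the cellular chain complex of $\mathcal B$, let $\mathrm{pr}$ be a projection of $C_k$ onto the cycles. Choose a homomorphism $s:C_k\to C_{k+1}$ with $\partial s=-t\cdot\mathrm{pr}$.

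Alter the identity of $\mathcal B^k$ on each $k$-cell $e$ by adding the sphere given by the attaching maps of $s(e)$. The resulting map $g$ is homotopic in $\mathcal B$ to the inclusion, and it acts on $H_k(\mathcal B^k)$ as multiplication by $1-t$.

Put $\phi_1=\dots=\phi_{t-1}=\phi$ and $\phi_t=g\phi$. All these maps represent $\operatorname{ks}(\Sigma)$, and
$$\sum_i(\phi_i)_*=0:\ H_k(\Sigma;\mathbb Q)\to H_k(\mathcal B^k;\mathbb Q).\tag{5.1}$$

*Step 2: the submanifolds.* Make each $\phi_i$ transverse to the centres of the $k$-cells. The preimage of a small copy of $\mathbb R^k$ in a cell $e$ is then $N_{i,e}\times\mathbb R^k$, on which $\phi_i$ is the projection. Here $N_{i,e}$ is a closed manifold of dimension $m=n-k$. Put $N_i=\bigsqcup_eN_{i,e}$. If some $N_i$ is empty, then $\Sigma$ already has height at most $k-1$, so assume that none is.

We have $\operatorname{ks}(N_i)=\phi_i^*\kappa|_{N_i}=0$. If $m=4$, we can add summands $S^2\times S^2$ to any component of $N_i$ by a homotopy of $\phi_i$. This is the Pontryagin–Thom construction, in a chart, for the boundary of $S^2\times D^3\subset\mathbb R^5\subset\mathbb R^n$. So in all cases we may give $N_i$ a PL structure.

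In the oriented case, let $p$ be a monomial of degree $m$ in the rational Pontryagin classes, with $p=1$ if $m=0$. Since the normal bundles are trivial, with the usual orientation convention we have
$$\sum_ep[N_{i,e}]\,e=(\phi_i)_*\big(p(\Sigma)\cap[\Sigma]\big).$$
By (5.1), all Pontryagin numbers of $N^e=\bigsqcup_iN_{i,e}$ vanish.

*Step 3: the gluing.* Let $D\subset\mathcal B$ be the union of the unit disks in the chosen copies of $\mathbb R^k$, and regard $\kappa$ as a class in $H^4(\mathcal B,D;\mathbb Z/2)$. The product PL structure defines a relative class $\operatorname{ks}(\Sigma,N_i\times D^k)$. It has the same image in $H^4(\Sigma;\mathbb Z/2)$ as $\phi_i^*\kappa$. Hence
$$\operatorname{ks}(\Sigma,N_i\times D^k)-\phi_i^*\kappa=\delta\alpha_i\quad\text{for some }\alpha_i\in H^3(N_i;\mathbb Z/2).\tag{5.2}$$

There is $r\ge1$ such that, for every $e$, the union of $r$ copies of $N^e$ bounds a PL manifold $V_0^e$ over which the classes $\alpha_i$ extend. In the oriented case we take $V_0^e$ oriented; it exists because $K(\mathbb Z/2,3)$ has the rational homology of a point. Otherwise take $r=2$ and a cylinder.

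Apply Theorem 5.1 to $\bigsqcup_eV_0^e$, with its boundary partitioned into the $rt$ copies of the manifolds $N_i$. We obtain $V=\bigsqcup_eV^e$ and a class $\bar\alpha\in H^3(V;\mathbb Z/2)$ extending the $\alpha_i$. Mark the cone points, and keep one component of the coned-off complex that contains a marked vertex. Place a copy of the given block at each marked vertex. Main Theorem yields a balanced $M$-block $\Sigma'\to Q'$.

*Step 4: the height.* The maps $\phi_i$ and the projections $V^e\times D^k\to D^k\subset e$ define a map $\Phi:T\to\mathcal B^k$ on the trace. By excision, a class in $H^4(T,V\times D^k;\mathbb Z/2)$ is determined by its restrictions to the copies of the pairs $(\Sigma,N_i\times D^k)$. So (5.2) gives
$$\operatorname{ks}(T,V\times D^k)-\Phi^*\kappa=\delta\bar\alpha.$$
Therefore $\operatorname{ks}(T)=\Phi^*\kappa$, and the same holds on $\Sigma'$. The image $\Phi(\Sigma')$ misses the centres of the $k$-cells, so $\Phi|_{\Sigma'}$ deforms into $\mathcal B^{k-1}$. ∎

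**Proof of Proposition 5.2.** By Lemma 5.3 there is a balanced $M$-block $\Sigma\to Q$ with $\Sigma$ a PL manifold. Some positive number of copies of $\Sigma$ bounds a PL manifold, in the oriented sense in the oriented case. If $\Sigma\ne\emptyset$, apply Theorem 5.1, and then Main Theorem with $k=0$ and $N_v=\Sigma_v=\Sigma$. In either case we have an $M$-block whose manifold is empty.

So there is a torsion-free hyperbolic group $G$ such that $\partial G$ is an $M$-sum. A boundary of a hyperbolic group that contains an open subset homeomorphic to $\mathbb R^n$, $n\ge2$, is a sphere [KB, Theorem 4.4]. By Lemma 1.5(1), $\partial G$ therefore has no regular point. By Lemma 1.5(2), $\partial G\cong\mathcal X(M)$. ∎

**Proof of Theorem 2.** For $n\le3$, every closed manifold is PL and every orientable one bounds, so [Sw2, Theorem 1] applies. The groups constructed there are torsion-free. If $n\ge5$ and $M$ is a homotopy sphere, then $\mathcal X(M)=S^n$, which is realized by a closed hyperbolic manifold. In the remaining cases $M\to\{\text{point}\}$ is a balanced $M$-block, and Proposition 5.2 applies. ∎

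### *Cancelling Pontryagin numbers and the proof of Theorem 1*

Now let $n=2d=4l\ge8$ and $\Pi=S^d\times S^d$. Assume that $M=M_0\#\Pi$ is oriented. We shall construct a balanced $M$-block, whatever the Pontryagin numbers of $M$.

**Proposition 5.4.** *Let $A$ be a closed connected oriented Riemannian $n$-manifold of negative curvature. Let $\eta$ be a vector bundle over $A$ whose sphere bundle is fibre homotopy trivial. Then there is a degree one map $f:A'\to A$ of closed manifolds, with $TA'$ stably isomorphic to $f^*(TA\oplus\eta)$, such that*
$$(A'\#M)\sqcup\overline A\longrightarrow A$$
*is an $M$-block. Here $\overline A$ is $A$ with the opposite orientation.*

We first explain how copies of $\Pi$ are absorbed. Fix a metric $\bar d$ on the closed ball $\widetilde A\cup\partial\widetilde A$.

A *manifold over $\widetilde A$* is an oriented PL $n$-manifold $J$ with a proper surjection $\lambda:J\to\widetilde A$ such that any two points $x,x'$ are joined by a path whose image stays uniformly close to $[\lambda x,\lambda x']$. A homeomorphism $h$ between spaces with proper maps $\lambda,\lambda'$ to $\widetilde A$ is *controlled* if $\bar d(\lambda'h(x),\lambda x)\to0$ as $x\to\infty$. A closed discrete subset of $J$ is *full* if its image accumulates at every point of $\partial\widetilde A$.

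Let $J^\#$ be the connected sum of $J$ with copies of $M$ along small disks about the points of a full set.

**Lemma 5.5.** *Up to orientation-preserving controlled homeomorphism, $J^\#$ does not depend on the full set. It is also unchanged if we first add copies of $\Pi$ to $J$ along any closed discrete set.*

**Proof.** Let $P$ and $P'$ be full. By passing through a third full set, we may assume that they are disjoint. Enumerate both, and alternate between them. At each stage, match the first unmatched point $p$ with an unmatched point $p'$ of the other set such that
$$\bar d(\lambda p,\lambda p')\le2\,\bar d(\lambda p,\partial\widetilde A).$$
This is possible by fullness, and it gives a bijection $P\to P'$.

Join matched points by arcs whose images stay close to geodesics. By negative curvature, the $\bar d$-diameters of these images tend to $0$, so the family of arcs is locally finite. Make the arcs embedded and disjoint by general position. Pushing along thin neighbourhoods of the arcs gives a controlled homeomorphism of $J$ taking $P$ to $P'$, and taking small disks to small disks. This proves the first assertion.

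The same argument works simultaneously for a pair of disjoint full sets. Since $M=M_0\#\Pi$, both manifolds in the second assertion arise from $J$ by adding $M_0$ along one full set and $\Pi$ along another. ∎

**Proof of Proposition 5.4.** *Step 1: a normal bordism.* After stabilizing $\eta$, a fibre homotopy trivialization gives a proper map $\psi$ from its total space to $\mathbb R^s$, of degree one on each fibre. Make $\psi$ transverse to $0$. The projection of $A'=\psi^{-1}(0)$ to $A$ is a degree one normal map with the required tangent bundle.

Over the contractible space $\widetilde A$, the lift of $\psi$ is fibrewise properly homotopic to a linear trivialization. The zero set of a transverse homotopy is a proper normal bordism
$$F:W\to\widetilde A\times[0,1]$$
from the lift $\widetilde{A'}\to\widetilde A$ to the identity.

From now on we work in the PL category. Take the dual cell structure of a barycentrically subdivided triangulation of $A$. In this proof, cells are the closed cells of this structure, of its lift to $\widetilde A$, or of the product structure on $\widetilde A\times[0,1]$. The $n$-cells of $A$ have colours $0,\dots,n$, and distinct cells of one colour are disjoint. Any $i+1$ of the $n$-cells of $A$ meet in an $(n-i)$-cell or not at all.

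Call a degree one normal map *tight* if it is transverse to the cells and the preimage of each $j$-cell is a non-empty, $(\lfloor j/2\rfloor-1)$-connected $j$-manifold. These preimages are stably parallelizable. Surgery below the middle dimension [Wa, Chapter 1], performed in their interiors in order of increasing $j$, makes a normal map tight. It can be done relative to a subcomplex over which the map is already tight.

First make $f:A'\to A$ tight, and add the lifted trace of these surgeries to $W$. Then make $F$ tight relative to its two ends. The second family of surgeries is locally finite, and it is not required to be equivariant.

*Step 2: crossing the bordism one colour at a time.* For $-1\le c\le n$, let $U_c\subset\widetilde A$ be the union of the $n$-cells of colour at most $c$. Put
$$A_c=(U_c\times\{1\})\cup(\partial U_c\times[0,1])\cup\big(\overline{\widetilde A\setminus U_c}\times\{0\}\big),\qquad J_c=F^{-1}(A_c).$$
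Thus $J_{-1}=\widetilde{A'}$ and $J_n=\widetilde A$. Each $J_c$ is a manifold over $\widetilde A$. Indeed, the part of $A_c$ over a geodesic is connected, preimages of $n$-cells are connected, and preimages of all cells are non-empty.

Let $\sigma$ be an $n$-cell of $\widetilde A$ of colour $c$. The boundary of $\sigma\times[0,1]$ splits into two parts. The part $D^-$ consists of $\sigma\times\{0\}$ and the walls facing lower colours. The part $D^+$ consists of $\sigma\times\{1\}$ and the walls facing higher colours. We pass from $J_{c-1}$ to $J_c$ by replacing $F^{-1}(D^-)$ with $F^{-1}(D^+)$, for all these disjoint cells $\sigma$.

We claim that $F^{-1}(D^\pm)$ is $(d-1)$-connected. Cover it by the preimages of the $n$-cells of $D^\pm$. The nerve is a cone, with apex the horizontal cell. A non-empty $(i+1)$-fold intersection is $(\lfloor(n-i)/2\rfloor-1)$-connected, hence $(d-1-i)$-connected. Under this condition on intersections, the union is $(d-1)$-connected whenever the nerve is [Bj, Theorem 10.6]. This proves the claim.

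So $F^{-1}(\sigma\times[0,1])$ is a compact, $(d-1)$-connected, stably parallelizable bordism, relative to the boundary, between $(d-1)$-connected $2d$-manifolds. It has a handle decomposition with handles of indices $d$ and $d+1$ only.

The $d$-handles are attached along null-homotopic $(d-1)$-spheres, which are unknotted and unlinked by general position. Each of them adds an $S^d$-bundle over $S^d$ as a connected summand. This bundle is trivial by stable parallelizability. The same holds for the dual handles. Looking at the middle level, we find that $F^{-1}(D^-)$ and $F^{-1}(D^+)$ become homeomorphic, relative to the boundary, after adding finitely many copies of $\Pi$ to each.

Thus $J_{c-1}$ and $J_c$ become homeomorphic after adding locally finite families of copies of $\Pi$. The homeomorphism moves images in $\widetilde A$ by a bounded distance, so it is controlled.

*Step 3: the total boundary.* By Step 2 and Lemma 5.5, there is an orientation-preserving controlled homeomorphism $(\widetilde{A'})^\#\to\widetilde A^\#$. An orbit of $\pi_1A$ is a full set, so $(\widetilde{A'})^\#$ can be taken to be the induced cover of $A'\#M$. Extending by the identity, we identify the total boundary of our block with
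$$\widetilde A^\#\cup\partial\widetilde A\cup\widetilde A,$$
where the last piece has the opposite orientation.

This space is the sphere $\widetilde A\cup\partial\widetilde A\cup\widetilde A$, with copies of $M$ added along disjoint disks in one open hemisphere, whose diameters tend to $0$. Collapsing all but the first $i$ copies, for $i=1,2,\dots$, presents it as an $M$-sum. ∎

**Proposition 5.6.** *If $M=M_0\#\Pi$ is oriented and $n=4l\ge8$, then a balanced $M$-block exists.*

**Proof.** Let $A$ be a closed complex hyperbolic manifold of complex dimension $2l$ [Bor]. Let $L$ be its canonical bundle and $\omega=c_1(L)$. Since $L$ is positive, $\omega^{2l}[A]\ne0$.

By Atiyah's finiteness theorem [At], there is $t\ge1$ such that the $t$-fold sum of any vector bundle over $A$ is stably fibre homotopy trivial. For $b\in\mathbb N^l$, apply Proposition 5.4 to a stabilization of the real bundle
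$$\eta_b=\bigoplus_{j=1}^l\big(L^{\otimes j}\big)^{\oplus tb_j}.$$
We get $f:A_b\to A$. Let $[N]$ denote the vector of rational Pontryagin numbers of $N$. Using both orientations of $A$, we obtain $M$-blocks with vectors
$$[M]\pm\big([A_b]-[A]\big).\tag{5.3}$$

Let $s_i$, of degree $4i$, be the $i$-th power sum of the Pontryagin roots. These classes are additive, and they freely generate the algebra of rational Pontryagin classes. We have
$$s_i(A_b)=f^*\big(s_i(A)+a_i\omega^{2i}\big),\qquad a_i=t\sum_{j=1}^lb_j\,j^{2i}.$$
The linear map $b\mapsto a=(a_1,\dots,a_l)$ is invertible over $\mathbb Q$, by the Vandermonde determinant.

A non-zero real linear combination of Pontryagin numbers is given by a non-zero polynomial $\Psi(s_1,\dots,s_l)$ of cohomological degree $4l$. As a polynomial in $a$, the number $\Psi[A_b]$ has highest-degree part equal to $\omega^{2l}[A]$ times that of $\Psi(a)$. So it is non-constant, and hence unbounded as $b$ ranges over $\mathbb N^l$.

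It follows that the vectors (5.3) lie in no affine half-space, so their convex hull contains $0$. As they are rational, a non-empty finite sum of them, with repetitions allowed, is zero. Join the corresponding blocks by Main Theorem, with $k=n$ and $K$ a subdivided segment. The trace shows that the resulting block is balanced. ∎

**Proof of Theorem 1.** Here $M$ is again arbitrary. Part (1) follows from Theorem 2. For $n\ge8$, part (2) follows from Theorem 2 if $M$ is non-orientable, and from Propositions 5.6 and 5.2, applied to $M\#\Pi$, if it is orientable.

Let $n=4$ and $\Pi=S^2\times S^2$, and write $rN$ for an $r$-fold connected sum. If $M$ is non-orientable or has signature zero, then $N=2M\#b\Pi$ is smoothable for large $b$, and it bounds if it is orientable. So [Sw2, Theorem 1] applies to $\mathcal X(N)=\mathcal X(M\#\Pi)$.

Otherwise, orient $M$ so that its signature $s$ is positive. Let $K$ be the K3 surface, of signature $-16$. For large $b$, the manifold $N=16M\#sK\#b\Pi$ is smoothable and bounds, so $\mathcal X(N)$ is realizable. By Freedman's classification, $K\#\overline K\cong22\Pi$. The last assertion of Theorem 1.1 now gives
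$$\mathcal X(N)\cong\mathcal X(M\#K\#23\Pi)\cong\mathcal X(M\#K\#\overline K\#\Pi)\cong\mathcal X(M\#\Pi).\qquad∎$$

## 6. Examples and remaining cases

By continuity of Čech cohomology, $\check H^*(\mathcal X(N))$ is the increasing union of the cohomology rings of the finite connected sums of copies of $N$. In particular it contains $H^*(N)$, compatibly with Steenrod operations, and it determines the dimension and the orientability of $N$.

**Proof of Theorem 3(1).** Let $C\subset\mathbb CP^{4j+1}$ be a smooth hypersurface of degree $q$, with hyperplane class $h$. Since $j\ge2$, the Lefschetz theorem gives $H^4(C)=\mathbb Zh^2$. Also
$$p_1(C)=(4j+2-q^2)h^2.$$
Choose $q\in\{1,3\}$ so that this class is non-zero mod 3. The space $Z=\mathcal X(C\#(S^{4j}\times S^{4j}))$ is realizable by Theorem 1. For $j=3$, for instance, we can take $C=\mathbb CP^{12}$.

The group $\check H^4(Z)$ is free on the classes $h_i^2$ coming from the copies of $C$. For $x=\sum a_ih_i^2$, the class $x^{2j}$ is $q\sum a_i^{2j}$ times a generator of $\check H^{8j}(Z)$. So $x\ne0$ implies $x^{2j}\ne0$.

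On a closed oriented $8j$-manifold, the Steenrod power $P^1:H^{8j-4}\to H^{8j}$ with coefficients $\mathbb Z/3$ is multiplication by $\pm p_1$. This formula of Wu also holds for topological manifolds, with $p_1\in H^4(\,\cdot\,;\mathbb Z[1/2])$, because the only non-zero homotopy group of $\mathrm{Top}/\mathrm O$ below degree 7 is $\pi_3=\mathbb Z/2$ [KS].

Suppose that $Z\cong\mathcal X(N)$. Then $N$ is an orientable $8j$-manifold. The operation $P^1$ above is non-zero on $C$, hence on $Z$, hence on $N$. So $p_1(N)$ is a non-zero element of $\check H^4(Z;\mathbb Z[1/2])$, and $p_1^{2j}[N]\ne0$. ∎

**Proof of Theorem 3(2).** We use a formula of Novikov [No]. Let $X$ be a closed oriented 5-manifold with a primitive class in $H^1(X;\mathbb Z)$, a dual hypersurface $F$, and corresponding infinite cyclic cover $\widehat X$. Then the signature of $F$ equals that of the form
$$(a,b)\mapsto\langle a\cup b,[F]\rangle\quad\text{on }H^2(\widehat X;\mathbb Q).$$
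Pullback along degree one maps preserves these forms.

Let $M=E\times S^1$, and suppose that $\mathcal X(M)\cong\mathcal X(N)$ with $N$ PL. Then $N$ is an orientable 5-manifold, and it is smoothable. The operation $Sq^2:H^3\to H^5$ vanishes on $M$, hence on $\mathcal X(M)$, hence on $N$. So $N$ is spin.

A map from an inverse limit of compacta to a manifold factors, up to homotopy, through a finite stage. With a suitable orientation of $N$, we therefore get degree one maps
$$X''\to X'\to M.$$
Here $X'$ is a connected sum of copies of $N$, $X''$ is a connected sum of copies of $M$, and the composite is homotopic to the collapse onto one summand.

Pull back the generator of $H^1(M)$. In $M$ and in $X''$ it is dual to a copy of $E$. The form of $M$ is positive definite of rank 8, and that of $X''$ is positive semidefinite of rank at most 8. So the form of $X'$ has signature 8. A smooth dual hypersurface in $X'$ is then a spin 4-manifold of signature 8, which contradicts Rokhlin's theorem. ∎

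**6.1 Remark.** Theorem 1 settles the realization problem for the spaces $\mathcal X(M)$ in all dimensions not divisible by 4. In dimension $4l$ it does not give a complete classification. We claim nothing about the unstabilized tree of a general orientable manifold with a non-zero Pontryagin number, such as $\mathbb CP^2$. Theorem 3(1) shows that being the tree of a bounding manifold is not the right criterion.

**6.2 Question.** *Does Theorem 2 hold for $n=4$?* Our proof does not extend to this case, because a 4-manifold with vanishing Kirby–Siebenmann class need not be PL.
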